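\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cgen}{cov.genus}
\DeclareMathOperator{\cgon}{cov.gon}

\begin{document}

\title[Common covers of two very general curves]{Common covers of least genus of two very general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be very general curves of genera $g,h\ge 1$. Their joint covering genus is the least genus of a curve mapping onto both. Lazarsfeld and Martin showed that, up to linear terms, it lies between $gh$ and $\frac54gh$. We compute it exactly for all $g$ and $h$. It is asymptotic to $\frac54gh$, and it equals $\frac54gh+g+h-3$ when $g$ and $h$ are even. For $g,h\ge2$ we prove that every common cover of least genus is the normalized fibre product of two pencils of minimal degree. We also show that no trigonal curve covers two very general curves of genus two, which settles the case left open in the computation of the joint covering gonality of very general hyperelliptic curves.
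\end{abstract}

\maketitle

\section{Set up, conventions and preliminary results}

Let $X$ and $Y$ be smooth irreducible complex projective curves of genera $g,h\ge1$. By a {\bf common cover} of $X$ and $Y$ we mean a smooth irreducible projective curve $Z$ with non-constant maps
\[ p:Z\to X,\qquad q:Z\to Y. \]
Following Lazarsfeld and Martin \cite{LM}, the least genus of a common cover is called the {\bf joint covering genus} $\cgen(X,Y)$, and the least gonality is called the {\bf joint covering gonality} $\cgon(X,Y)$.

We study these numbers when the pair $(X,Y)$ is very general. By \cite[Theorem B]{LM}, whose proof adapts the variational method of Ein \cite{E} and Voisin \cite{V}, one has
\[ gh+(\text{linear in } g,h)\ \le\ \cgen(X,Y)\ \le\ \tfrac54gh+(\text{linear in } g,h). \]
To our knowledge these bounds have not been improved; the later results on measures of association in \cite{CCZ,H} concern complete intersections and hypersurfaces. By \cite[Theorem D]{LM}, two very general hyperelliptic curves of genera $g\ge2$ and $h\ge3$ have joint covering gonality $4$. For $g=h=2$ it is left open there whether the value is $3$ or $4$.

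\medskip
Write $k=\lfloor\frac{g+3}{2}\rfloor$ and $l=\lfloor\frac{h+3}{2}\rfloor$. Put $\eps_g=1$ if $g$ is odd and at least $3$, and $\eps_g=0$ otherwise. Put $\eps_{g,h}=1$ if $g$ and $h$ are both odd and at least $5$, and $\eps_{g,h}=0$ otherwise. In Sections 2 and 3 we prove that $\cgen(X,Y)$ is equal to
\[ \gamma(g,h):=(k-1)(l-1)+lg+kh-3-\eps_g-\eps_h-\eps_{g,h}, \]
and we describe the covers attaining this value (Theorem \ref{main}). In Section 4 we prove that $\cgon(X,Y)=4$ for $g=h=2$ (Theorem \ref{gonality}). Both proofs are counts of moduli. A common cover has to follow $X$ and $Y$ through all their deformations, and we show that a cover with smaller invariants cannot depend on so many parameters.

\medskip
Our notation for linear series is that of \cite{ACGH}. The set of branch points of a map $u$ is $\Br(u)$. Let $\mu_g=\dim\mathcal{M}_g$, so that $\mu_1=1$ and $\mu_g=3g-3$ for $g\ge2$. From now on $(X,Y)$ is {\bf very general}, in the following precise sense:
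\begin{enumerate}
\item the point $([X],[Y])\in\mathcal{M}_g\times\mathcal{M}_h$ has transcendence degree $\mu_g+\mu_h$ over $\QQ$;
\item $\operatorname{Hom}(J(X),J(Y))=0$, so that $\Pic(X\times Y)=\Pic(X)\times\Pic(Y)$.
\end{enumerate}
Both conditions hold outside a countable union of proper subvarieties. By (1), the following classical facts apply to $X$ and to $Y$; cf.\ \cite[Chapters V and VII]{ACGH}.

\begin{thm}\label{bn}
A general curve $X$ of genus $g\ge1$ has gonality $k$, and it carries a $g^2_d$ only if $d\ge\lceil 2g/3\rceil+2$. If $g$ is even, it has exactly $\frac{g!}{(g/2)!\,(g/2+1)!}$ pencils of degree $k$. If $g\ge3$ is odd, then $W^1_k(X)$ is a curve, and the locus $X^1_k$ of moving divisors in the symmetric product $X_k$ is a surface of class
\[ \frac{\theta^{k-2}}{(k-2)!}-\frac{\eta\,\theta^{k-3}}{(k-3)!}. \]
Here $\theta$ is the pull-back of the theta class and $\eta$ is the class of $x+X_{k-1}$.
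\end{thm}

Replacing a common cover $Z$ by the normalization of its image $\overline Z\subset X\times Y$ increases neither the genus nor the gonality. We call $Z$ a {\bf correspondence} if $Z\to\overline Z$ is birational, and we then set
\[ a=\deg q,\qquad b=\deg p. \]
As in \cite[\S1]{LM}, condition (2) gives $\OO(\overline Z)=A\boxtimes B$, with $A$ of degree $a$ on $X$ and $B$ of degree $b$ on $Y$. By adjunction, $\overline Z$ has arithmetic genus
\[ P(a,b):=(a-1)(b-1)+bg+ah. \]
Its equation can be written as
\begin{equation}\label{equation}
s_0(x)t_0(y)+\dots+s_r(x)t_r(y)=0,
\end{equation}
where the $s_i\in H^0(A)$ are linearly independent and so are the $t_i\in H^0(B)$. We call $r$ the {\bf rank} of $Z$. Since $\overline Z$ contains no fibre of either projection, the $s_i$ have no common zero, nor do the $t_i$, and $r\ge1$. In particular
\begin{equation}\label{degrees}
a\ge k,\qquad b\ge l.
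\end{equation}
The rank is $1$ exactly when $\overline Z$ is the fibre product of two maps $u:X\to\PP^1$ and $v:Y\to\PP^1$, of degrees $a$ and $b$.

\medskip
We use condition (1) mainly through two lemmas. The first is Riemann's count of moduli.

\begin{lem}\label{riemann}
For any non-constant maps $u:X\to\PP^1$ and $v:Y\to\PP^1$ we have
\[ |\Br(u)|\ge\mu_g+3,\quad |\Br(v)|\ge\mu_h+3,\quad |\Br(u)\cup\Br(v)|\ge\mu_g+\mu_h+3. \]
\end{lem}
\begin{proof}
Since $g,h\ge1$, each of the three sets has at least three elements, which we may move to $0,1,\infty$. A cover of $\PP^1$ whose branch points are rational over an algebraically closed subfield of $\CC$ is defined over that subfield. Now compare transcendence degrees, using (1).
\end{proof}

The second is a form of the standard deformation theory of maps; cf.\ \cite[\S3.4]{S}. For $i=1,2$, let $(C_i,D_i)$ be a smooth curve with a reduced divisor such that $\omega_{C_i}(D_i)$ is ample. Let $f_i:C\to C_i$ be non-constant maps from a smooth curve, and let $D$ be a reduced divisor on $C$ containing both sets $f_i^{-1}(D_i)$. Put
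\[ \Theta_i=T_{C_i}(-D_i),\qquad N=\omega_C(D)\otimes f_1^*\Theta_1\otimes f_2^*\Theta_2. \]
The differential $df_i$ is a section of $\omega_C(D)\otimes f_i^*\Theta_i$. Thus we have a linear map
\begin{gather*}
\ob:H^1(\Theta_1)\oplus H^1(\Theta_2)\longrightarrow H^1(N),\\
\ob(\xi_1,\xi_2)=df_2\cdot f_1^*\xi_1-df_1\cdot f_2^*\xi_2 .
\end{gather*}

\begin{lem}\label{deform}
In the above situation the following hold.
\begin{enumerate}
\item[(i)] If the moduli point of the pair $((C_1,D_1),(C_2,D_2))$ has transcendence degree $\mu$ over $\QQ$, then $\dim\ker(\ob)\ge\mu$.
\item[(ii)] For all but finitely many $x\in C_1$, the image of $\ob$ contains the coboundary $\sigma_x$ of a nowhere vanishing section of $N(f_1^*x)|_{f_1^*x}$. As a functional on $H^0(\omega_C\otimes N^{-1})$, the class $\sigma_x$ is a linear combination of the evaluations at the $\deg f_1$ points of $f_1^{-1}(x)$, with all coefficients non-zero. The same holds for $f_2$.
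\end{enumerate}
\end{lem}
\begin{proof}
(i) All the data are defined over a finitely generated field. Hence they form the fibre, at a $\overline{\QQ}$-generic point $t$, of a family over a smooth variety $T$ defined over $\overline{\QQ}$. After shrinking $T$, the curves are smooth, the marked points are disjoint sections, and the inclusions $f_i^{-1}(D_i)\subset D$ hold in the family. The image of $T$ in the product of the two moduli spaces of pointed curves has dimension $\mu$. By generic smoothness, the Kodaira--Spencer map $T_tT\to H^1(\Theta_1)\oplus H^1(\Theta_2)$ has rank $\mu$.

Let $(\xi_1,\xi_2)$ be the image of a tangent vector, and let $\zeta\in H^1(T_C(-D))$ be the corresponding class for $(C,D)$. Since the maps $f_i$ deform, we have $f_i^*\xi_i=df_i\cdot\zeta$. Therefore $\ob(\xi_1,\xi_2)=0$.

(ii) Take $x$ such that $f_1^{-1}(x)$ avoids $D$ and the ramification of $f_1$ and $f_2$. Let $\xi_x\in H^1(\Theta_1)$ be the Schiffer variation at $x$, that is, the coboundary of a generator of $\Theta_1(x)|_x$. Pulling back this generator and multiplying by $df_2$ gives a nowhere vanishing section of $N(f_1^*x)|_{f_1^*x}$, with coboundary $\ob(\xi_x,0)$. The description as a functional is Serre duality.
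\end{proof}

\section{The least genus of a fibre product $X\times_{\PP^1}Y$}

This section deals with correspondences of rank $1$. We show that their least genus is $\gamma(g,h)$.

Let $u:X\to\PP^1$ and $v:Y\to\PP^1$ have degrees $a$ and $b$. For $c\in\PP^1$, let $e_1,e_2,\dots$ and $e'_1,e'_2,\dots$ be the ramification indices of $u$ and $v$ over $c$, and put
\[ \alpha_c=\sum_i(e_i-1),\qquad \beta_c=\sum_j(e'_j-1). \]
The fibre product is reduced, with local equations $x^{e_i}=y^{e'_j}$. The sum of the delta invariants of its points over $c$ is therefore
\begin{equation}\label{delta}
\delta_c=\frac12\sum_{i,j}\Big((e_i-1)(e'_j-1)+\gcd(e_i,e'_j)-1\Big).
\end{equation}
This vanishes unless $c$ is a branch point of both maps. The number $\gcd(e,e')-1$ is bounded by each of $(e-1)(e'-1)$, $e-1$ and $e'-1$. Hence
\begin{equation}\label{deltabound}
\delta_c\le\min\Big\{\alpha_c\beta_c,\ \frac{b\,\alpha_c}{2},\ \frac{a\,\beta_c}{2}\Big\}.
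\end{equation}

\begin{prop}\label{rankone}
A correspondence $Z$ of rank $1$ has genus $g(Z)\ge\gamma(g,h)$. If $g,h\ge2$ and equality holds, then $a=k$ and $b=l$.
\end{prop}
\begin{proof}
Write $a=k+i$ and $b=l+j$, where $i,j\ge0$ by \eqref{degrees}. Put
\[ \rho=\eps_g+2i,\qquad \rho'=\eps_h+2j. \]
By Riemann--Hurwitz, $\sum_c\alpha_c=\mu_g+3+\rho$ and $\sum_c\beta_c=\mu_h+3+\rho'$. With $S=\Br(u)\cap\Br(v)$, Lemma \ref{riemann} gives
\begin{equation}\label{count}
\begin{gathered}
\sum_{c\in\Br(u)}(\alpha_c-1)\le\rho,\qquad \sum_{c\in\Br(v)}(\beta_c-1)\le\rho',\\
\sum_{c\in S}(\alpha_c+\beta_c-1)\le\rho+\rho'+3.
\end{gathered}
\end{equation}
Consider the integer
\[ \kappa=\sum_{c\in S}(\delta_c-\alpha_c-\beta_c+1). \]
For $c\in S$ let $m_c=\min\{\beta_c,b/2\}$. By \eqref{deltabound}, the term of $\kappa$ indexed by $c$ is at most
\[ \alpha_cm_c-\alpha_c-m_c+1=(\alpha_c-1)(m_c-1). \]
Moreover $0\le m_c-1\le\min\{\rho',(b-2)/2\}$. Summing over $S$, and then exchanging the roles of $u$ and $v$, we find
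\begin{equation}\label{kappa}
\kappa\le\min\Big\{\rho\rho',\ \frac{\rho\,(b-2)}2,\ \frac{\rho'(a-2)}2\Big\}.
\end{equation}
Now $g(Z)=P(a,b)-\sum_c\delta_c\ge P(a,b)-\rho-\rho'-3-\kappa$, and
\[ P(a,b)-P(k,l)=ij+i(l+h-1)+j(k+g-1). \]
Therefore
\begin{equation}\label{difference}
g(Z)-\gamma(g,h)\ge ij+i(l+h-3)+j(k+g-3)+\eps_{g,h}-\kappa.
\end{equation}

Suppose that $i=j=0$. By \eqref{kappa} we have $\kappa\le1$, and $\kappa=1$ requires $\eps_g=\eps_h=1$ and $k,l\ge4$. Thus $\kappa\le\eps_{g,h}$, and \eqref{difference} gives the assertion.

Otherwise we may assume by symmetry that $i\ge1$. Then \eqref{kappa} gives
\[ \kappa\le ij+i(l-2)+\frac{\eps_g}{2}(l+j-2). \]
Since $k+g-3-\eps_g/2\ge0$ and $l-2\le(h-1)/2$, we obtain
\[ g(Z)-\gamma(g,h)\ge i(h-1)+j\Big(k+g-3-\frac{\eps_g}2\Big)-\frac{l-2}{2}\ge\frac34(h-1). \]
This is non-negative, and it is positive if $h\ge2$.
\end{proof}

To attain the bound in odd genus we must use the one free parameter of a minimal pencil. The next lemma gives two ways of doing so. Part (i) is an enumerative computation of classical type, which we include for completeness.

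\begin{lem}\label{pencils}
Let $g\ge3$ be odd.
\begin{enumerate}
\item[(i)] If $g\ge5$, some map $u:X\to\PP^1$ of degree $k$ has two distinct ramification points in one fibre.
\item[(ii)] Let $v:Y\to\PP^1$ be non-constant and let $c\in\Br(v)$. Then some map $u:X\to\PP^1$ of degree $k$ shares with $v$ at least four branch points, one of which is $c$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $n=k-2\ge2$, so that $g-n=k-1$. Put $(m_1,\dots,m_n)=(2,2,1,\dots,1)$ and define
\[ s:X^n\to X_k,\qquad s(x_1,\dots,x_n)=\sum m_ix_i. \]
Multiplication by $m$ on $J(X)$ multiplies the class of a curve by $m^2$. Also $s^*\eta=\sum m_i\eta_i$, where $\eta_i$ is the class of a fibre of the $i$-th projection. Poincar\'e's formula then gives
\begin{align*}
\int_{X^n}\frac{s^*\theta^n}{n!}&=\Big(\prod m_i^2\Big)\frac{g!}{(g-n)!}=16k\,\frac{g!}{k!},\\
\int_{X^n}\frac{s^*(\eta\,\theta^{n-1})}{(n-1)!}&=\Big(\sum\frac1{m_i}\Big)\Big(\prod m_i^2\Big)\frac{g!}{(g-n+1)!}=16(k-3)\frac{g!}{k!}.
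\end{align*}
By Theorem \ref{bn}, the class $s^*[X^1_k]$ has degree $48\,g!/k!\neq0$. Hence some divisor $2x_1+2x_2+x_3+\dots+x_n$ moves. As $k$ is the gonality, this divisor is a fibre of a map $u$ of degree $k$. The total ramification of $u$ is $\mu_g+4$. If $x_1=x_2$, then $u$ has at most $\mu_g+2$ branch points, against Lemma \ref{riemann}. So $x_1\ne x_2$.

(ii) Let $F\subset\CC$ be the algebraic closure of the field of moduli of $X$, and fix a model of $X$ over $F$. Choose the coordinate on $\PP^1$ so that $c=0$ and $1,\infty\in\Br(v)$. By (1), the curve $Y$ is not defined over $F$. Hence $v$ has a branch point $\lambda\in\CC\setminus F$.

The curve $W^1_k(X)$ has a complex point which is not defined over $F$. Let $u':X\to\PP^1$ be the corresponding map, normalized to be branched over $0,1,\infty$. Suppose all its branch points were rational over $F$. Then the cover would be defined over $F$. So would the isomorphism of its source with $X$, because $\operatorname{Aut}(X)$ is finite, and this contradicts the choice of the pencil. Thus $u'$ has a branch point $\lambda'\in\CC\setminus F$.

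Choose an automorphism of $\CC$ over $F$ taking $\lambda'$ to $\lambda$. It carries $u'$ to a map $u:X\to\PP^1$ of degree $k$ branched over $0,1,\infty$ and $\lambda$.
\end{proof}

\begin{prop}\label{existence}
There is a correspondence of rank $1$ and genus $\gamma(g,h)$.
\end{prop}
\begin{proof}
The fibre product of two maps of degrees $k$ and $l$ is irreducible, since \eqref{degrees} applies to each of its components. By Proposition \ref{rankone}, it is enough to find such maps with
\[ \sum_c\delta_c\ge3+\eps_g+\eps_h+\eps_{g,h}. \]
Each common branch point contributes at least $1$. By an automorphism of $\PP^1$, any three branch points of $u$ can be matched with any three of $v$. Up to exchanging $X$ and $Y$, the cases are as follows.

\noindent (i) $\eps_g=\eps_h=0$: Match three branch points.

\noindent (ii) $\eps_g=1$, $\eps_h=0$: Lemma \ref{pencils}(ii) gives four common branch points.

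\noindent (iii) $g=h=3$: If $x$ is a flex of a smooth plane quartic, then $|3x|$ is a $g^1_3$. So we can take $u$ and $v$ totally ramified over the same point $c$, and $\delta_c=3$ by \eqref{delta}. Matching two more branch points gives a total of at least $5$.

\noindent (iv) $g\ge5$ odd, $h=3$: Take $u$ as in Lemma \ref{pencils}(i), with its special fibre over $c$. Apply Lemma \ref{pencils}(ii) with $X$ and $Y$ exchanged. We get four common branch points, with $\delta_c\ge2$, so the total is at least $5$.

\noindent (v) $g,h\ge5$ odd: Take both maps as in Lemma \ref{pencils}(i), with their special fibres over the same point $c$. Then $\delta_c\ge4$, and matching two more branch points gives at least $6$.
\end{proof}

\section{Non-existence of common covers of genus less than $\gamma(g,h)$}

In this section we turn to correspondences of rank at least $2$ and complete the computation of the joint covering genus. We begin with an inequality which holds in every rank.

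\begin{prop}\label{inequality}
Let $g,h\ge2$. Every correspondence $Z$ satisfies
\[ g(Z)-1\ge b(g-1)+a(h-1)+\frac{g-b}{2}. \]
\end{prop}
\begin{proof}
Apply Lemma \ref{deform} to $p$ and $q$, with no marked points. Here
\[ N=\omega_Z\otimes p^*T_X\otimes q^*T_Y,\qquad \deg N=2g(Z)-2-b(2g-2)-a(2h-2), \]
so we have to prove that $\deg N\ge g-b$.

By (1) and Lemma \ref{deform}(i), the map $\ob$ is zero. By Lemma \ref{deform}(ii), for general $x\in X$ the line bundle $N(p^*x)$ then has a global section vanishing at no point of $p^{-1}(x)$. Let $M$ be the norm of $N$ under $p$, a line bundle on $X$ with $\deg M=\deg N$. The norm of our section is a section of $M(bx)$ which does not vanish at $x$. By Riemann--Roch,
\[ h^0\big(\omega_X\otimes M^{-1}(-(b-1)x)\big)=h^0\big(\omega_X\otimes M^{-1}(-bx)\big). \]
In other words, $b-1$ is not a vanishing order of $\omega_X\otimes M^{-1}$ at $x$. At a general point the vanishing orders are $0,1,\dots,h^1(M)-1$; compare the use of this fact in \cite[\S1]{CLM}. Hence $h^1(M)\le b-1$, and
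\[ \deg M=h^0(M)-h^1(M)+g-1\ge g-b.\qedhere \]
\end{proof}

One borderline case needs a separate count of parameters. We use the following known fact; cf.\ \cite[(3.5.3)]{DS}. Consider a family, over a smooth base, of integral curves of constant geometric genus on a smooth surface. For each member $C$, the sections of $\OO_C(C)$ defined by tangent vectors to the base lie in the conductor ideal of $C$.

\begin{lem}\label{quartics}
If $g=h=3$, there is no correspondence of rank at least $2$ with $a=b=4$ and genus $17$.
\end{lem}
\begin{proof}
Suppose that $Z$ is one. Then $A=\omega_X$, $B=\omega_Y$ and $r=2$. The sections in \eqref{equation} embed $X$ in $\PP^2$ and $Y$ in the dual plane $\check\PP^2$ as smooth quartics. We may choose the $s_i$ to be defined over the algebraic closure $F$ of the field of moduli of $X$. The incidence variety
\[ \Phi=\{(x,y)\in X\times\check\PP^2 : x\in y\} \]
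is a smooth surface, and $\overline Z$ is the inverse image of $Y$ in $\Phi$.

Let $V$ be the closure over $F$ of the point $[Y]$ in the space of quartics of $\check\PP^2$. By (1) we have $\dim V\ge6$. As $[Y]$ is an $F$-generic point of $V$, it is a smooth point, and the quartics in a neighbourhood of it in $V$ have integral inverse images of geometric genus $17$. Let
\[ W=T_{[Y]}V\subset H^0(\OO_Y(4)), \]
and let $G$ be the base divisor of $W$. The line bundle $\OO_Y(4)(-G)$ has at least $6$ independent sections, so it is non-special. Hence $14-\deg G\ge6$, that is, $\deg G\le8$.

The conductor defines a divisor $\Delta$ on $Z$, supported over the singular points of $\overline Z$, of degree $2(P(4,4)-17)=32$. By the fact recalled above, $\Delta\le q^*G$. Since $\deg q=4$, this forces $\Delta=q^*G$.

Take $y\in G$. Then every point $(x,y)\in\overline Z$ is singular. At such a point the partial derivative of \eqref{equation} along $Y$ vanishes, so the line dual to $x$ is tangent to $Y$ at $y$. This determines $x$. Thus the line $y$ meets $X$ in a single point, which is impossible because a general plane quartic has no hyperflex.
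\end{proof}

\begin{prop}\label{ranktwo}
Let $g,h\ge2$ and let $Z$ be a correspondence of rank at least $2$. Then $g(Z)>\frac43gh$ and $g(Z)>\gamma(g,h)$.
\end{prop}
\begin{proof}
We may assume $g\ge h$. By Theorem \ref{bn},
\[ a\ge a_0:=\lceil 2g/3\rceil+2,\qquad b\ge b_0:=\lceil 2h/3\rceil+2. \]
The bound of Proposition \ref{inequality} increases with $a$ and with $b$. Hence
\begin{equation}\label{lower}
g(Z)\ge1+b_0(g-1)+a_0(h-1)+\nu,\qquad \nu:=\Big\lceil\frac{g-b_0}2\Big\rceil.
\end{equation}
Since $g-b_0\ge\lfloor h/3\rfloor-2$, we have $\nu\ge-1$, and $\nu\ge0$ if $h\ge3$. So \eqref{lower} gives
\[ g(Z)\ge\tfrac43gh+\tfrac43(g+h)-4>\tfrac43gh. \]

For the second assertion put $\eps=3+\eps_g+\eps_h+\eps_{g,h}$. As
\[ \gamma(g,h)=1+kl+l(g-1)+k(h-1)-\eps, \]
inequality \eqref{lower} reads
\[ g(Z)-\gamma(g,h)\ge E:=(b_0-l)(g-1)+(a_0-k)(h-1)+\nu-kl+\eps. \]
Note that $g-1\ge2k-4$ and $a_0-k\ge k/3$, and that $a_0-k\ge(k+2)/3$ if $g$ is even. The same holds for $h$, $l$ and $b_0$. We distinguish four cases.

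\noindent CASE 1: $h\ge5$.

Here $k,l\ge4$, and
\[ E\ge\frac{l(2k-4)+k(2l-4)}3-kl+\eps=\frac{(k-4)(l-4)-16}{3}+\eps. \]
If $g$ and $h$ are odd, then $\eps=6$ and $E>0$. If one of them is even, this estimate improves by at least $\frac23\cdot4$, so that $E\ge-\frac{16}3+\frac83+3>0$.

\noindent CASE 2: $h=4$.

Here $l=3$, $b_0=5$ and $k\ge3$. Hence $E\ge2(2k-4)+k-3k+3=2k-5>0$.

\noindent CASE 3: $h=3$.

Here $l=3$, $b_0=4$ and $\nu=k-3$. For either parity of $g$ we have $g-1+\eps=2k+1$. Therefore $E=2(a_0-k-1)$, which is positive for $g\ge4$.

For $g=3$ we have $E=0$, so $g(Z)\ge\gamma(3,3)=17$. If equality holds, Proposition \ref{inequality} gives $4a+3b\le29$. This forces $a=b=4$, which is excluded by Lemma \ref{quartics}.

\noindent CASE 4: $h=2$.

Here $l=2$, $b_0=4$ and $k\le g$. Hence $E\ge2(g-1)+1-1-2k+3>0$.
\end{proof}

We now have all the ingredients for the main result.

\begin{thm}\label{main}
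Let $X$ and $Y$ be very general curves of genera $g,h\ge1$, with gonalities $k$ and $l$. Then
\[ \cgen(X,Y)=(k-1)(l-1)+lg+kh-3-\eps_g-\eps_h-\eps_{g,h}. \]
If $g,h\ge2$, every common cover of this genus is the normalization of the fibre product of a map $X\to\PP^1$ of degree $k$ and a map $Y\to\PP^1$ of degree $l$.
\end{thm}
\begin{proof}
By Propositions \ref{rankone} and \ref{existence}, the least genus in rank $1$ is $\gamma(g,h)$.

Let $g,h\ge2$. By Proposition \ref{ranktwo}, correspondences of higher rank have larger genus, and the formula follows. A common cover of least genus is birational onto its image in $X\times Y$ by Riemann--Hurwitz. It therefore has rank $1$, and $(a,b)=(k,l)$ by Proposition \ref{rankone}.

It remains to bound the genus of a correspondence $Z$ of rank at least $2$ when, say, $h=1$. Then $b\ge3$. If $g\ge2$, Riemann--Hurwitz gives $g(Z)\ge3g-2=\gamma(g,1)$. If $g=1$, then $g(Z)\ge2=\gamma(1,1)$, because $X$ and $Y$ are not isogenous.
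\end{proof}

\begin{cor}
Let $X$ and $Y$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] $\cgen(X,Y)=\frac54gh+O(g+h)$.
\item[(ii)] If $g$ and $h$ are even, then $\cgen(X,Y)=\frac54gh+g+h-3$. There are exactly
\[ 6\binom{3g}{3}\binom{3h}{3}\,\frac{g!}{(g/2)!\,(g/2+1)!}\cdot\frac{h!}{(h/2)!\,(h/2+1)!} \]
integral curves in $X\times Y$ which have this geometric genus and dominate both factors. Each has three nodes and no other singularity.
\end{enumerate}
\end{cor}
\begin{proof}
Only the description of the curves in (ii) needs proof. By \eqref{count}, maps of degrees $k$ and $l$ are simply branched over $3g$ and $3h$ points, and they share at most three branch points. By Theorem \ref{main} and \eqref{delta}, the curves in question are the fibre products with exactly three common branch points, each of which gives one node. Such a curve determines the two pencils and the isomorphism between their targets, and it is determined by them. The isomorphism amounts to a choice of three branch points of each pencil and of a bijection between the two triples. The pencils are counted by Theorem \ref{bn}.
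\end{proof}

\section{Non-existence of trigonal common covers for $g=h=2$}

In this section we apply Lemma \ref{deform} to pointed rational curves in order to determine the joint covering gonality in genus two. The upper bound on the number of moduli comes from the following lemma in the style of Castelnuovo.

\begin{lem}\label{castelnuovo}
Let $\varphi,\psi:\PP^1\to\PP^1$ have degrees $1\le m\le n$. For all but finitely many $x$ and $y$, let $\sigma_x$ and $\tau_y$ be functionals on $H^0(\OO_{\PP^1}(d))$ which are linear combinations, with all coefficients non-zero, of the evaluations at the points of $\varphi^{-1}(x)$ and $\psi^{-1}(y)$ respectively. Let $c$ be the dimension of the space $\Lambda$ that they span. If
\[ d\ge n+m\qquad\text{and}\qquad d\ge n+(c-1)m, \]
then $\varphi=\chi\circ\psi$ for an automorphism $\chi$ of $\PP^1$.
\end{lem}
\begin{proof}
Evaluations at $d+1$ or fewer distinct points are independent. As $d\ge m+n$, a general $\sigma_x$ and a general $\tau_y$ are independent, so $c\ge2$. As $d\ge cm$, any $c$ of the $\sigma_x$ form a basis of $\Lambda$. Fix such a basis $\sigma_{x_1},\dots,\sigma_{x_c}$.

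Write $\OO(d)=R\otimes\varphi^*\OO(c-1)$, so that $\deg R\ge n$. Let $Q_0$ be a non-zero form of degree $c-1$ vanishing at $x_1,\dots,x_{c-1}$, and put
\[ U=\{s\in H^0(R):\sigma_{x_c}(s\cdot\varphi^*Q_0)=0\}. \]
This subspace has codimension at most $1$. For $s\in U$, the section $s\cdot\varphi^*Q_0$ is annihilated by our basis, hence by $\Lambda$. If $Q$ is any form of degree $c-1$ and $Q_0(x)\ne0$, it follows that
\[ \sigma_x(s\cdot\varphi^*Q)=\frac{Q}{Q_0}(x)\;\sigma_x(s\cdot\varphi^*Q_0)=0. \]
These $\sigma_x$ span $\Lambda$, so $\tau_y(s\cdot\varphi^*Q)=0$ as well.

Fix a general $y$. As $Q$ varies, the functionals $s\mapsto\tau_y(s\cdot\varphi^*Q)$ all vanish on $U$, so they span a space of dimension at most $1$. Now $H^0(R)$ separates the $n$ points of $\psi^{-1}(y)$, and the coefficients of $\tau_y$ are non-zero. Hence the restrictions of the sections $\varphi^*Q$ to $\psi^{-1}(y)$ also span a space of dimension at most $1$. Since $c-1\ge1$, the map $\varphi$ is constant on $\psi^{-1}(y)$. Thus $\varphi=\chi\circ\psi$ for some map $\chi$, and $\deg\chi=1$ because $m\le n$.
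\end{proof}

\begin{thm}\label{gonality}
If $X$ and $Y$ are very general curves of genus $2$, then $\cgon(X,Y)=4$.
\end{thm}
\begin{proof}
The fibre product of the two hyperelliptic maps has degree $4$ over $\PP^1$, so $\cgon(X,Y)\le4$. Suppose that a correspondence $Z$ has a map $t:Z\to\Gamma\cong\PP^1$ of degree $3$. We treat degree $2$ at the end.

The divisors $p_*t^*w$, for $w\in\Gamma$, are linearly equivalent and have no common point. A complete series of degree $3$ on $X$ is a pencil. So there are maps $u:X\to\PP^1$ of degree $3$ and $\varphi:\Gamma\to\PP^1$ with $p_*t^*w=u^*\varphi(w)$. This means that $u\circ p=\varphi\circ t$ and that $t$ is the normalized pull-back of $u$ by $\varphi$. In the same way, $t$ is the normalized pull-back of a map $v:Y\to\PP^1$ of degree $3$ by some $\psi:\Gamma\to\PP^1$. Put $m=\deg\varphi=\deg p$ and $n=\deg\psi$. We may assume $m\le n$.

Let $u$ and $v$ have $i$ and $j$ points of total ramification. They then have $8-2i$ and $8-2j$ simple branch points, so that $|\Br(u)|=8-i$ and $|\Br(v)|=8-j$. By Lemma \ref{riemann}, $i,j\le2$. We apply Lemma \ref{deform} to $\varphi$ and $\psi$, with
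\[ D_1=\Br(u),\qquad D_2=\Br(v),\qquad D=\varphi^{-1}(D_1)\cup\psi^{-1}(D_2). \]
Here $\Theta_1\cong\OO(i-6)$ and $\Theta_2\cong\OO(j-6)$, so the source of $\ob$ has dimension $10-i-j$. The moduli of $X$ and $Y$ are algebraic over the field generated by the cross-ratios of $D_1$ and those of $D_2$. By (1), this field has transcendence degree at least $6$. Therefore
\begin{equation}\label{rank}
\operatorname{rank}(\ob)\le4-i-j.
\end{equation}

Next we bound from below the degree of $\omega_\Gamma\otimes N^{-1}$, which is
\[ d=(6-i)m+(6-j)n-|D|. \]
For $w\in\varphi^{-1}(D_1)$, let $\lambda_1(w)$ be the ramification index of $\varphi$ at $w$, divided by the order of the local monodromy of $u$ at $\varphi(w)$. Put $\lambda_1(w)=0$ at all other points, and define $\lambda_2$ likewise from $\psi$ and $v$. Then
\[ \sum_w\lambda_1(w)=\Big(4-\frac{2i}3\Big)m,\qquad \sum_w\lambda_2(w)=\Big(4-\frac{2j}3\Big)n. \]
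Let $w\in D$. If $t$ is not branched over $w$, then $\lambda_1(w)$ and $\lambda_2(w)$ are integers, not both zero. If $t$ is simply branched over $w$, both are at least $\frac12$. If $t$ is totally ramified over $w$, both are at least $\frac13$, and there are at most $im$ such points. It follows that
\[ |D|\le\sum_w\big(\lambda_1(w)+\lambda_2(w)\big)+\frac{im}3. \]
Using $n\ge m$, we get
\begin{equation}\label{d}
d\ge\Big(2-\frac{2i}3\Big)m+\Big(2-\frac j3\Big)n\ge n+\Big(3-\frac{2i+j}{3}\Big)m.
\end{equation}

The last coefficient is at least $1$ and at least $3-i-j$. By \eqref{rank} and \eqref{d}, Lemma \ref{castelnuovo} applies to the functionals given by Lemma \ref{deform}(ii). After composing $v$ and $\psi$ with an automorphism of $\PP^1$, we may thus assume that $\varphi=\psi$.

Now $\overline Z$ lies in the fibre product of $u$ and $v$. This fibre product has degree $3$ over $X$, and each of its components has degree at least $2$ by \eqref{degrees}. It is therefore irreducible, and $m=3$. In particular every fibre of $\varphi$ has a point $w$ with odd ramification index. For such a point, the local monodromy of $t$ at $w$ has the same sign as that of $u$ at $\varphi(w)$, and also as that of $v$. So $u$ and $v$ have the same simple branch points. Hence $i=j$ and
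\[ |\Br(u)\cup\Br(v)|\le(8-2i)+2i=8, \]
whereas Lemma \ref{riemann} requires at least $9$ points. This excludes degree $3$.

Degree $2$ is already excluded in \cite{LM}, and it also follows from the argument above. In that case $u$ and $v$ are the hyperelliptic maps, and Lemma \ref{deform}(i) gives $\ob=0$. On the other hand $|D|\le3m+3n$, so $d=4m+4n-|D|\ge m+n$. The functionals $\sigma_x$ of Lemma \ref{deform}(ii) are then non-zero, a contradiction.
\end{proof}

Together with \cite[Theorem D]{LM}, this gives the following.

\begin{cor}
Two very general hyperelliptic curves of any genera $g,h\ge2$ have joint covering gonality $4$.
\end{cor}

\end{document}
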